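\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Pic}{Pic}

\title{Heterotic strings on $(K3\times T^2)/\Z_N$ with $4\le N\le 8$\\
and their dual Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symplectic automorphism of $K3$ of finite order has order $N\le 8$. Calabi-Yau duals
with three K\"ahler moduli for the heterotic string on $(K3\times T^2)/\Z_N$ have been
identified for $N=2,3$. We treat all of the remaining orders. For each $N=4,\dots,8$ we
give an $E_8\times E_8$ background whose gauge group can be completely higgsed, and we
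construct a smooth, simply connected, projective Calabi-Yau threefold with $h^{1,1}=3$
that is $K3$ fibered and genus one fibered with $N$-sections. We prove that its
Noether-Lefschetz series equals the new supersymmetric index of the background. The
Gopakumar-Vafa invariants of the $K3$ fibers therefore agree with the one-loop prediction
for every genus and every degree. The construction also yields a threefold with
nine-sections.
\end{abstract}

\tableofcontents

\section{Introduction}
The duality between four-dimensional $\mathcal N=2$ heterotic and type IIA
vacua~\cite{KV} can be tested with the protected couplings
\begin{equation}
 \int F_g\,F_+^{2g-2}R_+^2
\end{equation}
of the graviphoton to the curvature. In the type IIA theory on a $K3$ fibered Calabi-Yau
threefold, and in the limit of a large base, the $F_g$ count curves in the $K3$ fibers.
In the heterotic theory the same limit is a one-loop amplitude, which is fixed by the
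new supersymmetric index~\cite{AGNT,HM,MM}.

Consider the quotient $(K3\times T^2)/\Z_N$ by a symplectic automorphism of $K3$
combined with a shift of order $N$ on the torus. Such automorphisms exist precisely for
$N\le8$~\cite{Nik1}. Chattopadhyaya and David evaluated the amplitudes for the standard
embedding, which leaves a large gauge group unbroken~\cite{CD}. Calabi-Yau duals with
$h^{1,1}=3$ were proposed for $N=2$ in~\cite{KKO,BCKS,CKS}. The closest earlier work is
that of Banlaki, Chattopadhyaya, Kidambi, Schimannek and Schimpf on $N=3$~\cite{Z3}.
They found toric hypersurfaces whose $K3$ fibers are polarized by $U(3)$, where $U(N)$
denotes the hyperbolic plane scaled by $N$. They compared invariants of low degree at
genus zero, and invariants of all genera at degree one over the base of the $K3$ fiber.

For general $N$ the dual should be genus one fibered with $N$-sections~\cite{CKS}. By
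this we always mean that $N$ is the smallest positive degree of a divisor on the fiber.
This is the main obstacle to going further, because the systematic constructions of such
threefolds stop at $N=5$~\cite{KSS,PS}. The value six has appeared for quotients that are
not simply connected~\cite{AGO}, and we know of no earlier example with $N\ge7$.

In this paper we show the following for every $N$ in the table
\begin{equation}\label{main}
\begin{array}{c|ccccc}
 N&4&5&6&7&8\\\hline
 h^{2,1}&51&43&37&33&27\\
 \chi&-96&-80&-68&-60&-48
\end{array}
\end{equation}
\begin{enumerate}
\item[(a)] There is a perturbative $E_8\times E_8$ background on $(K3\times T^2)/\Z_N$
whose continuous gauge symmetry can be broken to the four vectors from the torus,
leaving $h^{2,1}+1$ hypermultiplets.
\item[(b)] There is a smooth, simply connected, projective Calabi-Yau threefold $X_N$
with $h^{1,1}=3$ and this value of $h^{2,1}$. It has a $U(N)$-polarized $K3$ fibration
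and a genus one fibration over $\PP^1\times\PP^1$ with $N$-sections.
\item[(c)] The Gopakumar-Vafa invariants of all curve classes in the $K3$ fibers of
$X_N$, at all genera, are those predicted by the heterotic one-loop amplitude.
\end{enumerate}
We also obtain a threefold $X_9$ with nine-sections and Hodge numbers $(3,27)$. On the
heterotic side we use the standard worldsheet description. Statement (c) concerns the
one-loop amplitudes, and we do not claim to prove the duality itself.

Several of the tools are borrowed. Backgrounds made of line bundles were studied on $K3$
in~\cite{HT}. The smoothing of two threefolds glued along a $K3$ surface goes back
to~\cite{KN,Tyurin,Lee,DY}. The index was compared with Noether-Lefschetz series
in~\cite{EW,CKS2}, and Enoki and Watari~\cite{EW} constrained it through its polar terms.

Section~\ref{sec:index} constructs the backgrounds and computes their spectra and
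indices. Section~\ref{sec:gv} recalls how the index encodes Gopakumar-Vafa invariants
and shows that a few properties determine it. Section~\ref{sec:iia} constructs the
threefolds and verifies these properties for them. Appendix~\ref{app:mod} contains the
modular forms that we need, and Appendix~\ref{app:higgs} treats the higgsing.

\section{The new supersymmetric index for CHL orbifolds of order $N$}\label{sec:index}
We work on a smooth $K3$ with a symplectic automorphism $\sigma$ of order $N$. The gauge
bundle will be built from a single equivariant line bundle and a character of $\Z_N$.
The spectrum and the index then follow from fixed point formulas.

\subsection{Equivariant line bundles on $K3$}
The quotient $K3/\Z_N$ has singular points $p$ of type $A_{n_p-1}$. Let
$\sigma_p=\sigma^{b_pN/n_p}$ be a generator of the stabilizer that acts on the tangent
space with eigenvalues $e^{\pm2\pi i/n_p}$. The numbers $n_p,b_p$ and the number $n_0$ of
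invariant $(1,1)$-forms depend only on $N$~\cite{Nik1}. They are listed in
table~\ref{t:line}.

An equivariant line bundle $\cL$ has weights $w_p$ mod $n_p$ under $\sigma_p$, and we put
$\kappa=-c_1(\cL)^2/N$. The trivial bundle $\rho$ on which $\sigma$ acts by
$e^{2\pi i/N}$ has weights $b_p$. By the orbifold Riemann-Roch theorem, the invariant
part of $-\chi(\cL^k\otimes\rho^j)$ is
\begin{equation}\label{mkj}
 m(k,j)=\frac{k^2\kappa}{2}+\frac12\sum_p n_p\,u_p(1-u_p)-2\,,\qquad
 u_p=\Big\{\frac{kw_p+jb_p}{n_p}\Big\}\,,
\end{equation}
where braces denote the fractional part. One has $m(-k,-j)=m(k,j)$, $m(0,0)=-2$, and
$m(0,j)=0$ for $j\not\equiv0$. Table~\ref{t:line} gives our choice of $w_p$ and $\kappa$.
In each case $m(k,j)\ge0$ for $(k,j)\ne(0,0)$. For $|k|\ge3$ this holds because
$k^2\kappa>4$.

\begin{table}[ht]\centering\footnotesize
\begin{tabular}{|c|c|c|c||c|c|c|c|}\hline
$N$&$n_p$&$b_p$&$n_0$&$w_p$&$\kappa$&$m(1,j)$&$m(2,j)$\\\hline
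4&$4,4,4,4,2,2$&$1,\dots,1$&6&$0,1,2,3,0,1$&$3$&$1,1,1,1$&$5,6,5,6$\\
5&$5,5,5,5$&$1,1,2,2$&4&$3,2,3,2$&$6/5$&$1,0,0,0,0$&$2,2,2,2,2$\\
6&$6,6,3,3,2,2$&$1,\dots,1$&4&$0,3,0,0,0,1$&$2$&$0,1,1,0,1,1$&$2,4,\dots,4$\\
7&$7,7,7$&$1,2,3$&2&$4,4,3$&$6/7$&$1,0,\dots,0$&$1,2,2,1,2,1,1$\\
8&$8,8,4,2$&$1,3,1,1$&2&$0,4,0,1$&$3/2$&$0,0,1,1,0,1,1,0$&$1,3,\dots,3$\\\hline
\end{tabular}
\caption{Fixed point data and the line bundle $\cL$. Here $j=0,\dots,N-1$.}\label{t:line}
\end{table}

Let us show that these bundles exist and preserve supersymmetry. Let $\tilde K$ be the
minimal resolution of the quotient and $R\subset H^2(\tilde K,\Z)$ the lattice of
exceptional curves. Equivariant line bundles correspond to classes modulo $R$, and the
primitive closure of $R$ is $\bar R=R+\Z\rho$. As $H^2(\tilde K,\Z)$ is unimodular, all
weights with $\sum b_pw_p/n_p\in\Z$ occur. The complement of $\bar R$ contains a
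hyperbolic plane, since $\sigma$ can be realized as translation by a torsion
section~\cite{GS}. We choose the component in this plane to be $(1,a)$ with $a\in\Z$.
This realizes every $\kappa$ for which $m(1,0)$ is an integer, by a class $\ell$ that is
primitive modulo $\bar R$. Both conditions hold in table~\ref{t:line}.

The largest square of a class that represents $\cL^k\otimes\rho^j$ is $-2m(k,j)-4$.
Hence all roots of the primitive, negative definite lattice $\bar R+\Z\ell$ lie in $R$.
By the Torelli theorem~\cite{KT}, a generic positive three-plane orthogonal to this
lattice is the period of a hyperk\"ahler orbifold with exactly the singularities $R$.
Its cyclic cover defined by $\rho$ is a smooth $K3$, on which $\cL$ has an invariant
anti-self-dual connection.

\subsection{The massless spectrum}
We write the $E_8$ lattice as the set of vectors in $\Z^8\cup(\Z+\frac12)^8$ with even
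coordinate sum, and denote the unit vectors by $\eps_i$. Two vectors
$\lambda=(\lambda_1;\lambda_2)$ and $\mu=(\mu_1;\mu_2)$ in $\Gamma=E_8\oplus E_8$ define
a gauge bundle in which the root $\alpha$ couples to
$\cL^{\lambda\cdot\alpha}\otimes\rho^{\mu\cdot\alpha}$. Our choices are given in
table~\ref{t:bundle}.

\begin{table}[ht]\centering\small
\begin{tabular}{|c|c|c|c|c|}\hline
$N$&$\lambda_1=\lambda_2$&$\mu_1$&$\mu_2$&$N_h-N_v$\\\hline
4&$\eps_1-\eps_2$&$(1,1,2,0,1,1,0,0)$&$(2,0,2,0,1,1,0,0)$&52\\
5&$2\eps_1$&$(0,0,1,2,1,1,2,-3)$&$\mu_1$&44\\
6&$\eps_1-\eps_2$&$(3,0,2,2,2,0,0,3)$&$(4,1,0,1,1,0,0,1)$&38\\
7&$2\eps_1$&$(0,1,2,-3,0,1,2,-3)$&$\mu_1$&34\\
8&$\eps_1-\eps_2$&$(4,0,2,2,1,3,2,0)$&$(4,0,2,-2,1,-1,3,3)$&28\\\hline
\end{tabular}
\caption{The gauge backgrounds.}\label{t:bundle}
\end{table}

Each $E_8$ has instanton number $N\kappa\lambda_i^2/2=12$ on $K3$, so the Bianchi identity
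holds without five-branes. The element $\sigma_p$ acts on the gauge bundle by the shift
$v_p/n_p$, where $v_p=w_p\lambda+b_p\mu$. The quotient is free of global anomalies if the
level matching conditions~\cite{FV}
\begin{equation}\label{level}
 v_p^2\equiv2 \pmod{2n_p}
\end{equation}
hold. They do, as can be read off from table~\ref{t:local} below.

A pair of roots $\pm\alpha$ contributes
$m(\alpha):=m(\lambda\cdot\alpha,\mu\cdot\alpha)$ hypermultiplets, except that
$m(\alpha)=-2$ stands for two vector multiplets. There are $n_0$ further hypermultiplets
from the geometry. The twisted sectors are massive for generic torus moduli. Leaving out
the four vectors from the torus, we get
\begin{equation}\label{nhnv}
 N_h-N_v=n_0-16+\sum_{\alpha>0}m(\alpha)\,.
\end{equation}
The sums are evaluated in Appendix~\ref{app:higgs}, with the results in
table~\ref{t:bundle}. We also show there that all $N_v$ vectors can be made massive.
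This gives statement (a).

\subsection{The new supersymmetric index}
The index is proportional to $\sum_{r,s\in\Z_N}\Gamma^{(r,s)}_{2,2}\,\cZ^{r,s}$. Here
$\Gamma^{(r,s)}_{2,2}$ is the shifted Narain sum of the torus~\cite{CD,Z3}, and
$\cZ^{r,s}$ is the elliptic genus of the remaining fields, twisted by $\sigma^r$ and with
$\sigma^s$ inserted. We normalize $\cZ^{0,0}=-2E_4E_6/\eta^{24}$.

For $s\ne0$ the elliptic genus localizes on the fixed points of $\sigma^s$~\cite{Witten}.
If $\sigma^s=\sigma_p^k$ at such a point, set $\theta=k/n_p$ and $V=\theta v_p$. Then
\begin{equation}\label{untw}
 \cZ^{0,s}=-\sum_{\text{fixed points}}
 \frac{\sum_{P\in\Gamma}q^{P^2/2}e^{2\pi iP\cdot V}}
 {\eta(\tau)^{18}\,\vartheta_1(\tau,\theta)^2}\,.
\end{equation}
Each term is the value at $\theta$ of a meromorphic Jacobi form of weight $-2$ and index
$t=v_p^2/2-1$. Let $n$ be the order of $\sigma^s$. A matrix in $\Gamma_1(n)$ with lower
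row $(c,d)$ multiplies the term by $e^{2\pi i\,tc\theta^2(d-2)}$. This phase is trivial,
because $c\theta\in\Z$ and $t\theta\in\Z$ by~\eqref{level}. All sectors are therefore
consistently given by $\cZ^{r,s}|_{-2}A=\cZ^{(r,s)A}$ for $A\in SL(2,\Z)$. In particular,
\begin{equation}\label{tw}
 \cZ^{r,0}=\sum_{\text{fixed points of }\sigma^r}
 \frac{q^{\theta(1-\theta)-1}\sum_{P\in\Gamma+V}q^{P^2/2}}
 {\prod_{l\ge1}(1-q^l)^{20}(1-q^{l-\theta})^2(1-q^{l-1+\theta})^2}\,.
\end{equation}
The exponents in $\cZ^{r,s}$ are among those in $\cZ^{r,0}$.

We pass to the Fourier transform
\begin{equation}
 \Phi_\gamma=\frac1N\sum_se^{-2\pi ims/N}\cZ^{r,s}=\sum_{\nu\in\Z+rm/N}c_\gamma(\nu)\,q^\nu\,,
 \qquad\gamma=(r,m)\in\Z_N^2\,.
\end{equation}
This is a weakly holomorphic form of weight $-2$ for the Weil representation of $U(N)$.
The only term with $\nu\le-1$ is the vacuum contribution $-2q^{-1}$ in $\Phi_0$. The
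constant term of $\Phi_0$ counts the invariant massless states,
\begin{equation}\label{const}
 c_0(0)=2(N_h-N_v)-8\,.
\end{equation}
It equals $-\chi$ for the values of $\chi$ in~\eqref{main}.

The other polar terms come from~\eqref{tw}. Write $\theta=k/n$ in lowest terms, and let
$d_1,d_2$ be the minimal norms in the two $E_8$ components of $n(V+\Gamma)$. The lowest
exponent is
\begin{equation}
 \nu=\theta(1-\theta)+\frac{d_1+d_2}{2n^2}-1\,.
\end{equation}
To find $d_i$ one reduces the coordinates modulo $n$, once directly and once after a
shift by $(n/2,\dots,n/2)$, while respecting the parity condition. In our models the
result depends only on $\pm\theta$, up to exchange of the two factors. It is listed in
table~\ref{t:local}. For $N=6,8$ it helps to note that $v_2$ is congruent modulo
$N\Gamma$ to the reflection of $b_2v_1$ in the roots $\lambda_1,\lambda_2$.

\begin{table}[ht]\centering\small
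\begin{tabular}{|c|c|c|c|c|}\hline
$N$&$\theta$&$(d_1,d_2)$&minimal vectors&$\nu$\\\hline
$4,6,8$&$1/2$&$(2,4)$&&$0$\\
6&$1/3$&$(6,8)$&&$0$\\
8&$1/4$&$(14,12)$&&$0$\\\hline
4&$1/4$&$(8,10)$&$1\cdot2$&$-1/4$\\
5&$1/5$&$(16,16)$&$2\cdot2$&$-1/5$\\
5&$2/5$&$(14,14)$&$1\cdot1$&$-1/5$\\
6&$1/6$&$(30,20)$&$6\cdot1$&$-1/6$\\
7&$1/7$&$(36,36)$&$3\cdot3$&$-1/7$\\
7&$2/7$&$(32,32)$&$2\cdot2$&$-1/7$\\
7&$3/7$&$(30,30)$&$1\cdot1$&$-1/7$\\
8&$1/8$&$(38,44)$&$1\cdot2$&$-1/4$\\
8&$3/8$&$(38,44)$&$1\cdot2$&$-1/8$\\\hline
\end{tabular}
\caption{Twisted ground states. Multiplicities are only needed for $\nu<0$.}\label{t:local}
\end{table}

For $\theta=1/8$ we also need the first excited level. The two factors contain three
vectors of norm $54$ and four of norm $60$. Together with the two lowest oscillators this
gives $3\cdot2+1\cdot4+2\cdot2=14$ states.

A generator of $\Z_N$ has $4,2,2,1,1$ fixed points of each angle for $N=4,5,6,7,8$. For
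$r$ coprime to $N$ we therefore find
\begin{equation}\label{polar}
 \cZ^{r,0}=2\,\delta_{N,8}\,q^{-1/4}+2N\,q^{-1/N}+O(1)\,.
\end{equation}
The other twisted sectors have no poles. Thus $c_{(r,m)}(-1/N)=2N$ whenever
$rm\equiv-1$. For $N=8$ one also has $c_{(r,m)}(-1/4)=2$ for odd $r$ and $rm\equiv-2$.
No other coefficient with $-1<\nu<0$ is non-zero.

Formula~\eqref{tw} also explains why the standard embedding was found in~\cite{Z3} to be
exceptional. For $N=3$ the index is an affine function of the two polar coefficients at
$\nu=-1/3$ and $\nu=-2/3$. The four non-standard shifts of~\cite{Z3} have $d_1+d_2\ge8$.
Their second coefficient vanishes, so their indices lie on a line. The standard embedding
has $d_1+d_2=2$, and its second coefficient is six.

\section{Gopakumar-Vafa invariants from the heterotic string}\label{sec:gv}
\subsection{The one-loop prediction}
The one-loop integral for $F_g$ was evaluated in~\cite{MM} for $N=1$ and in~\cite{CD} for
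the orbifolds. The gauge bundle enters only through the $\cZ^{r,s}$, see~\cite{Z3}. The
result is a sum of polylogarithms over charges $(n_1,n_2)\in\Z^2$ that are positive in a
given chamber of the torus moduli. Written in Gopakumar-Vafa form, it states that
\begin{equation}\label{gv}
 \sum_{g\ge0}(-1)^gn^g_{(n_1,n_2)}\big(y^{\frac12}-y^{-\frac12}\big)^{2g}
 =\Big[\Phi_{(n_1,n_2)}\prod_{l\ge1}\frac{(1-q^l)^4}{(1-yq^l)^2(1-y^{-1}q^l)^2}
 \Big]_{q^{n_1n_2/N}}\,.
\end{equation}
The bracket extracts the indicated coefficient. In particular
$n^0_{(n_1,n_2)}=c_{(n_1,n_2)}(n_1n_2/N)$.

\subsection{A characterization of the index}\label{sec:rigid}
A form of negative weight is determined by its polar terms. Most of these are hard to
compute on the geometric side, but it is enough to know their sign. Let $\Phi'$ be a
weakly holomorphic form of the same weight and representation as $\Phi$, whose
coefficients $c'$ have the following properties.
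\begin{enumerate}
\item[(P1)] The only term with $\nu\le-1$ is $-2q^{-1}$ in $\Phi'_0$, and $c'_0(0)=c_0(0)$.
\item[(P2)] For $-1<\nu<-1/N$ the $c'_\gamma(\nu)$ are non-negative integers.
\item[(P3)] $c'_{(-1,1)}(-1/N)=2N$, and for $N=8$ also $c'_{(-1,2)}(-1/4)=2$.
\end{enumerate}
We claim that $\Phi'=\Phi$.

Let $G_\gamma=\sum_jG_\gamma(j)q^{j/N}$ be a holomorphic form of weight four for the dual
representation, with a constant term only at $\gamma=0$. Then
$\sum_\gamma G_\gamma(\Phi'_\gamma-\Phi_\gamma)$ is a weakly holomorphic form of weight
two for $SL(2,\Z)$, so its constant term vanishes~\cite{Bor}. By (P1),
\begin{equation}\label{pair}
 \sum_\gamma\sum_{0<j<N}G_\gamma(j)\,\big[c'_\gamma(-j/N)-c_\gamma(-j/N)\big]=0\,.
\end{equation}
In Appendix~\ref{app:mod} we construct such a $G$ with $G_\gamma(j)>0$ for all $\gamma$
and $2\le j<N$ that occur in the sum. For $N=5,7,8$ it also has $G_\gamma(1)=0$.

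For $N=4,6$ the terms with $j=1$ have $\gamma=\pm(-1,1)$ and vanish by (P3). So for every
$N$ only $j\ge2$ contributes to~\eqref{pair}. For $N\le7$ the corresponding
$c_\gamma(-j/N)$ are zero, and (P2) forces the $c'_\gamma(-j/N)$ to be zero as well. This
settles $N=4,6$.

For $N=8$ the form has $G_\gamma(2)=8$ and $G_\gamma(j)\ge32$ for $j\ge3$. We count each
pair $\pm\gamma$ once. The coefficients of $\Phi$ contribute $8\cdot(2+2)=32$
to~\eqref{pair}, and the coefficient of $\Phi'$ given in (P3) accounts for $16$. By (P2),
$c'_\gamma(-j/8)=0$ for $j\ge3$.

Now undo the Fourier transform for $\Phi'-\Phi$ and call the result $\Xi^{r,s}$. The
function $\Xi^{0,1}$ has weight $-2$ for $\Gamma_1(N)$. Its expansions at the cusps are
the $\Xi^{r,s}$ with $\gcd(r,s,N)=1$. If it is non-zero, the valence formula requires at
least $2,4,4$ poles for $N=5,7,8$, counted in local parameters. By (P3) there is no pole
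at the cusp $r=1$. The possible poles are the following:
\begin{itemize}
\item for $N=5$, a simple pole at $r=2$;
\item for $N=7$, simple poles at $r=2$ and $r=3$;
\item for $N=8$, a double pole at $r=3$, and a simple pole at the cusp $r=2$ of width four.
\end{itemize}
These are too few, so $\Xi^{r,s}=0$ whenever $\gcd(r,s,N)=1$. For $N=5,7$ all polar terms
now agree. For $N=8$ they agree for odd $r$. These exhaust the total of $32$, so $\Phi'$
has no polar terms with even $r\ne0$. This proves the claim.

\section{The dual type IIA compactifications}\label{sec:iia}
\subsection{A brief review of Noether-Lefschetz theory}\label{sec:nl}
Let $X\to\PP^1$ be a smooth projective Calabi-Yau threefold whose fibers are $K3$ surfaces
with at most ADE singularities. Suppose that the divisors of $X$ restrict to a primitive
sublattice $\Lambda=\langle e,f\rangle\cong U(N)$ of the $K3$ lattice, with $e^2=f^2=0$.
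For a class $\delta$ on a fiber, let $\delta_\perp$ be the component orthogonal to
$\Lambda$.

For $\nu>-1$ consider the divisor of $K3$ surfaces that carry an algebraic class $\delta$,
taken modulo $\Lambda$, with
\begin{equation}\label{nl}
 (e\cdot\delta,f\cdot\delta)\equiv\gamma\pmod N\,,\qquad-\delta_\perp^2=2+2\nu\,.
\end{equation}
Let $c^X_\gamma(\nu)$ be its intersection number with the base $\PP^1$. Together with the
term $-2q^{-1}$ at $\gamma=0$, which is minus the degree of the Hodge bundle, these
numbers define a series $\Phi^X$. We use the following results.
\begin{itemize}
\item $\Phi^X$ has weight $-2$ for the Weil representation of $U(N)$~\cite{Bor,MP}.
\item The Gopakumar-Vafa invariants of a fiber class $\beta$ of positive degree are given
by~\eqref{gv}, with $\Phi$ replaced by $\Phi^X$ and $(n_1,n_2)=(e\cdot\beta,f\cdot\beta)$.
This combines the correspondence of Maulik and Pandharipande~\cite{MP} with the
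Katz-Klemm-Vafa formula, proved in~\cite{PT}.
\end{itemize}
To be precise about normalization, the intersection numbers are the coefficients of
$q^{-1}\eta^{24}\Phi^X$. For $\nu<0$ they agree with the coefficients of $\Phi^X$, and
from now on $c^X_\gamma(\nu)$ denotes the latter.

In~\cite{MP} the correspondence is derived for smooth families and extended to fibers
with one node by a double cover. It holds for ADE fibers as well. Indeed, both sides are
degrees of divisor classes on the smooth moduli stack of polarized $K3$ surfaces with ADE
singularities, and fibers with more than one node or with worse singularities occur in
codimension two. The divisors~\eqref{nl} are Cartier on this stack, so the coefficients
are integers.

The divisor with $\gamma=0$ and $\nu=0$ is the discriminant. Its degree is the sum of the
Milnor numbers of the fibers, which is $48-\chi(X)$. Therefore
\begin{equation}\label{chiX}
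 c^X_0(0)=(48-\chi(X))-2\cdot24=-\chi(X)\,.
\end{equation}

\subsection{Construction of the Calabi-Yau threefolds}
We start from the following data.
\begin{enumerate}
\item[(W1)] Two smooth projective threefolds $W_i\to\PP^1$, whose general fibers are del
Pezzo surfaces of degree $N$. A $K3$ surface $Z\to\PP^1$ is embedded in both as an
anticanonical divisor. We denote the fiber class by $F$.
\item[(W2)] Relatively ample classes $H_i$ on $W_i$ that are anticanonical on the general
fiber and have the same restriction $C$ to $Z$. The maps $\Pic W_i\to\Pic Z$ are
injective, and their images intersect in $\Z F+\Z C$.
\item[(W3)] The normal bundle of $Z$ in $W_i$ is big and base point free, and it maps the
general fiber of $Z$ birationally onto its image.
\end{enumerate}
Let $C_i\subset Z$ be a very general curve in the class of this normal bundle, and let
$Y_i$ be the blow-up of $W_i$ along $C_i$. The strict transform of $Z$ is anticanonical
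and has trivial normal bundle, so it moves in a pencil without base points. We glue along
it and set $X_0=Y_1\cup_ZY_2$.

The $Y_i$ are rationally connected. Hence $H^1(\cO_{Y_i})=0$ and
$H^1(\cO_{X_0})=H^2(\cO_{X_0})=0$. Moreover $X_0$ has trivial dualizing sheaf, and the two
normal bundles of $Z$ are inverse to each other. Under these conditions $X_0$ has a
smoothing $X_t$ with smooth total space and trivial canonical
class~\cite[Theorem 4.2]{KN}. Projectivity of $X_0$ is not needed for this~\cite{HS}.
Since $H^2(\cO_{X_0})=0$, all line bundles on $X_0$ extend to the smoothing. We will use
\begin{equation}
 F=(F,F)\,,\qquad f=(Z,0)\,,\qquad H=(H_1,H_2)\,,\qquad e=H-f\,.
\end{equation}
The bundle $(0,Z)$ also restricts to $f$ on $X_t$. For large $b$ the bundle
$H+bF+(Z,Z)$ is ample, so $X_t$ is projective.

Topologically, $X_t$ is the union of the $Y_i\setminus Z$, glued along $Z\times S^1$. An
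exceptional curve over $C_i$ meets $Z$ once. Thus both pieces are simply connected, and
so is $X_t$. We have $H^2(Y_i\setminus Z)=H^2(Y_i)/\Z Z\cong\Pic W_i$. The Mayer-Vietoris
sequence becomes
\begin{equation}
 0\to\Z f\to H^2(X_t,\Z)\to\Pic W_1\times_{\Pic Z}\Pic W_2\to0\,.
\end{equation}
With (W2) and the additivity of the Euler characteristic we obtain
\begin{equation}\label{top}
 H^2(X_t,\Z)=\langle F,f,H\rangle\,,\qquad
 \chi(X_t)=\chi(W_1)+\chi(W_2)-C_1^2-C_2^2-48\,.
\end{equation}

On $X_0$ the bundles $F$ and $f$ are each generated by two sections and have no first
cohomology. The sections extend and define a map $X_t\to\PP^1\times\PP^1$. Its general
fiber is a deformation of an anticanonical curve in a del Pezzo fiber of $W_1$. The
classes $F,f,H$ have degrees $0,0,N$ on this curve. By~\eqref{top} we have a genus one
fibration with $N$-sections. The general member of $|F|$ is a $K3$ surface, on which
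$H^2=2N$, $H\cdot f=N$ and $f^2=0$. Hence $e$ and $f$ span $U(N)$.

It remains to find the data. For $N\le8$ we will also verify a condition that controls
the singular fibers.
\begin{enumerate}
\item[(W4)] The singular fibers of $Z$ are of type $I_n$. At each critical point of
$W_i\to\PP^1$ the Hessian has rank at least two. Over any point of $\PP^1$ at most one
$W_i$ has curves of critical points, and these have positive intersection with $Z$.
\end{enumerate}

\paragraph{Four- and five-sections.}
These cases use del Pezzo varieties in a familiar way, compare~\cite{Kimura,KSS}. Let $V$
be an intersection of two quadrics in $\PP^6$ for $N=4$, and a linear section
$\mathrm{Gr}(2,5)\cap\PP^7$ for $N=5$. Let $W_1=W_2\subset V\times\PP^1$ be a general
intersection of two divisors of bidegree $(1,1)$. The anticanonical class $H_i$ is the
hyperplane class of $V$, and we take $Z$ to be a general member. Then $C_i^2=H_i^3=2N$.
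The conditions (W1)--(W4) follow from the theorems of Lefschetz and Bertini.

A hyperplane section of $V$ has Euler characteristic $0$ for $N=4$ and $4$ for $N=5$. A
Lefschetz pencil on it therefore has $16$ or $10$ nodal members. The fibers of $W_i$ are
parametrized by a conic instead of a line in the Grassmannian of linear sections, so
there are twice as many. Hence $\chi(W_i)=-16$ or $-6$, and~\eqref{top} gives
$\chi=-96$ or $-80$.

\medskip
For larger $N$ we first choose $Z$ and then build the $W_i$ around it. Every even lattice
of signature $(1,k-1)$ with $k\le10$ has a unique primitive embedding into the $K3$
lattice~\cite{Mor}. We take $Z$ to be very general with the given Picard lattice, marked
so that $F$ is nef. Let $M$ be the lattice $F^\perp/F$ with the sign of the form
reversed. Its roots describe the reducible fibers of $Z$.

By~\cite{SD}, a class of square at least ten satisfies (W3) if it is nef and has degree
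at least three on all genus one curves. For a curve $B\subset Z$ with $d=B\cdot F>0$ we
have $(dC_i-NB)^2\le0$, that is,
\begin{equation}\label{hodge}
 C_i\cdot B\ge\frac{d\,C_i^2}{2N}+\frac{N B^2}{2d}\,.
\end{equation}

\paragraph{Seven-sections.}
For $N=6,7$ let $\Pic Z$ have the basis $F,C,L_1,L_2$ with intersection form
\begin{equation}\label{gram}
 \begin{pmatrix}0&N&3&3\\N&2N&7&7\\3&7&2&4\\3&7&4&2\end{pmatrix}.
\end{equation}
For $N=7$ the class $S=C-L_1-L_2$ has $S\cdot F=1$ and $S^2=-2$. In the basis $L_i-3S$ the
form on $M$ is
\begin{equation}\label{M7}
 21(a+b)^2+(a-b)^2\,.
\end{equation}
It represents neither $2$ nor $6$. In particular all fibers of $Z$ are irreducible.
Therefore $L_i$ embeds $Z$ as an anticanonical divisor into a $\PP^2$-bundle $P_i$ over
$\PP^1$. The direct image of $L_i$ has degree $\chi(L_i)-3=0$, so the normal bundle is
$3L_i+2F$. Consider the effective class
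\begin{equation}
 D_i=3L_i+2F-C\,,\qquad D_i^2=12-2N\,,\quad D_i\cdot F=9-N\,,\quad D_i\cdot L_i=5\,.
\end{equation}

For $N=7$ it is represented by a smooth rational bisection. Indeed, if $D_i=B+nF$ with
$B$ irreducible, then $B^2=-2-4n$ forces $n=0$. If $D_i=S'+S''+nF$ with two sections,
then $S'-S''$ has norm $6-4n$ in $M$, which is impossible.

Let $W_i$ be the blow-up of $P_i$ along $D_i$, and let $H_i=-K_{W_i}$. This class is
relatively ample and restricts to $C$. The image of $\Pic W_i$ is
$\langle F,C,L_i\rangle$, so (W2) holds. For $d\ge3$ the bounds needed for (W3) follow
from~\eqref{hodge}. For $d=1,2$ we use
\begin{equation}
 14d\;C\cdot B=14d^2+49B^2-(dC-7B)^2\,.
\end{equation}
The class $dC-7B$ has coordinates $a\equiv b\equiv d$ mod $7$ in~\eqref{M7}. Its norm is
thus at least $84$ for $d=1$ and at least $238$ for $d=2$. This gives $C\cdot B\ge0$ for
sections and $C\cdot B\ge7$ for bisections, and proves (W3). Finally $\chi(W_i)=6+2$, so
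that
\begin{equation}
 \chi(X_7)=16-28-48=-60\,.
\end{equation}

\paragraph{Six-sections.}
For $N=6$ the lattice $M$ has the orthogonal basis $L_1-L_2$, $C-L_1-L_2$, with both norms
equal to four. Again all fibers are irreducible. All degrees $d$ are multiples of three,
so~\eqref{hodge} gives (W3). If $D_i=B+nF$ with $B$ irreducible, then $B^2=-6n$ forces
$n=0$. Thus $|D_i|$ is a pencil of genus one curves. We let $W_i$ be the blow-up of $P_i$
along a very general member, and we put $H_i=-K_{W_i}$. Then $\chi(W_i)=6$.

Here $H_i$ is only relatively nef. It has degree zero on the strict transform of a line
that contains all three points of $D_i$ in a fiber. Such lines occur at the zeros of the
determinant of the map from the direct image of $L_i$ to that of $L_i|_{D_i}$. These
bundles have rank three and degrees $0$ and $2$. The determinant is not identically zero,
since $L_i-D_i$ is not a multiple of $F$. So each $W_i$ contains two such lines, counted
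with multiplicity. They are disjoint from $Z$. A line of multiplicity $k$ contracts to the
singularity $uv=w^2-z^{2k}$.

The smoothing $X_t$ still exists and satisfies~\eqref{top}, with $\chi(X_t)=-60$. A large
multiple of $H+bF+(Z,Z)$ is globally generated on $X_0$, and it has no higher cohomology
by Kawamata-Viehweg vanishing. It therefore defines a small contraction of $X_t$ to a
projective threefold $\bar X$ with terminal singularities. The classes $F,f,H$ have degree
zero on the contracted curves. Hence all divisors descend, and $\bar X$ is
$\mathbb Q$-factorial.

A $\mathbb Q$-factorial terminal Calabi-Yau threefold admits a smoothing~\cite{NS}. We
let $X_6$ be a smoothing of $\bar X$. The Milnor fibers are bouquets of three-spheres, so
$\pi_1$ and $H^2$ do not change. The two pencils extend as before. Each singularity has
Milnor number $2k-1$, and $\sum k=4$. This gives $\chi(X_6)=-60-2\cdot4=-68$.

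\paragraph{Eight-sections.}
Consider classes $F,h_1,B_1,\dots,B_8$ with $F^2=F\cdot B_p=0$ and
$B_p\cdot B_{p'}=-2\delta_{pp'}$, as well as
\begin{equation}
 h_1^2=6\,,\qquad h_1\cdot F=4\,,\qquad h_1\cdot B_p=(1,1,1,0,2,2,2,1)\,.
\end{equation}
Let $\Pic Z$ be the even lattice of rank ten that is generated by these and
\begin{equation}\label{h2}
 h_2=h_1+\tfrac12(B_5+\dots+B_8)-\tfrac12(B_1+\dots+B_4)\,.
\end{equation}
Then $h_2^2=6$ and $h_2\cdot B_p=(2,2,2,1,1,1,1,0)$. The situation is symmetric under
$h_1\leftrightarrow h_2$, $B_p\leftrightarrow B_{p+4}$, so we only describe $W_1$. The
lattice $M$ is the Nikulin lattice, whose only roots are $\pm B_p$. We may assume that
$B_p$ and $F-B_p$ are the components of the eight reducible fibers. All degrees $d$ are
multiples of four.

The class $D_1=h_1-F$ has square $-2$ and is non-negative on all fiber components. Write
it as $B+B'$, with $B$ irreducible and $B'$ effective and contained in fibers. If
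$B'\ne0$, then $D_1^2=B^2+B'\cdot(B+D_1)>B^2$, which is impossible. So $D_1$ is a smooth
rational curve, and $h_1\cdot D_1=2$.

It follows that $h_1=D_1+F$ is nef and vanishes only on $B_4$. It has degree at least
four on every curve that moves. By~\cite{SD} it maps $Z$ onto the intersection of a
quadric $Q$ and a cubic in $\PP^4$, and it contracts $B_4$ to a node. The quadric is
smooth, since otherwise its planes would cut out moving curves of degree at most three.

Blowing up the conic $D_1$ turns $Q$ into a fibration of quadric surfaces, two of which
are cones. We obtain $W_1$ by also blowing up the lines $B_1,B_2,B_3$ and the node, with
exceptional divisors $\mathcal E_1,\dots,\mathcal E_4$. The node is a smooth point of its
fiber, because $B_4$ has multiplicity one in $F$. We put
\begin{equation}
 H_1=2h_1+F-\mathcal E_1-\dots-\mathcal E_4=-K_{W_1}+\mathcal E_4\,.
\end{equation}

The three lines lie in smooth fibers. To see this, note that permutations of
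$B_1,B_2,B_3$ are isometries of $\Pic Z$. The moduli space of marked surfaces is
irreducible up to complex conjugation. If one of the lines lay in a cone for very general
$Z$, then all three would, but there are only two cones.

Each of the corresponding fibers of $W_1$ is thus a transversal union of two copies of
$\PP^1\times\PP^1$, on which $H_1$ has bidegree $(1,2)$. The fourth reducible fiber is a
transversal union of a blown-up quadric and $\mathcal E_4\cong\PP^2$, and $H_1$ is ample
on both. By~\eqref{h2}, $H_1$ and $H_2$ restrict to the same class $C$. The same relation
shows that
\begin{equation}
 \langle F,h_1,B_1,\dots,B_4\rangle\cap\langle F,h_2,B_5,\dots,B_8\rangle
 =\langle F,C\rangle\,.
\end{equation}
This proves (W2).

The normal bundles are $C_1=C-B_4$ and $C_2=C-B_8$, with $C_i^2=14$ and
$C_1\cdot C_2=16$. They are positive on all fiber components, so (W3) follows
from~\eqref{hodge} with $d\ge4$. Finally $\chi(W_i)=4+5\cdot2=14$, which gives
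$\chi(X_8)=-48$.

\paragraph{Singular fibers.}
We verify (W4) for $N=6,7,8$. For $N=6,7$ the $W_i$ are blow-ups of smooth fibrations
along smooth horizontal curves, so their fibers have only $A_k$ singularities. For $N=8$
the fibers were described above, and each double curve meets $Z$ twice.

The singular fibers of $Z$ have the same types as those of its Jacobian. The Jacobian is
a very general $K3$ surface with Picard lattice $U\oplus M(-1)$, see~\cite{Keum}. Having
only $I_n$ fibers is an open condition, so one example in each family suffices. For $N=8$
the general member has fibers $8I_2+8I_1$~\cite{vGS}. For $N=6,7$ we use the surface with
fibers $I_{19}+5I_1$~\cite{MiP}, whose Picard lattice is $U\oplus A_{18}(-1)$. The lattice
$M$ embeds primitively into $A_{18}$. Its image is spanned by
$\eps_1+\eps_2-\eps_3-\eps_4$ and
\begin{equation}
 \eps_5+\eps_6-\eps_7-\eps_8\quad(N=6)\,,\qquad
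 \eps_1-\eps_3+3\eps_5-3\eps_6+\eps_7-\eps_8\quad(N=7)\,.
\end{equation}

Condition (W4) is inherited by the $Y_i$, because $C_i$ avoids the nodes of the fibers of
$Z$. As $t\to0$, a critical point of $X_t\to\PP^1$ tends either to a critical point on
$Y_i\setminus Z$ or to such a node. Near a node the smoothing is $xy=t$, and the Hessian
is non-degenerate in the two remaining directions, which are tangent to $Z$. In both cases
the Hessian on $X_t$ has rank at least two. So a singularity of a fiber is either of type
$A_k$ or lies on a curve of critical points.

If such curves existed for arbitrarily small $t$, their limit would be a critical curve
in one fiber of $X_0$ with zero intersection with $Y_1$. By (W4) it would lie in a single
$Y_i$ and meet $Z$ positively, which is a contradiction. Hence the fibers of $X_t$ have
only $A_k$ singularities. For $N=6$ the contraction and the second smoothing preserve the
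ADE property.

\paragraph{Nine-sections.}
The construction goes one step beyond the orders of symplectic automorphisms. Take classes
$F,L_1$ with $F^2=0$, $F\cdot L_1=3$ and $L_1^2=2$. Add six mutually orthogonal $A_2$
chains $(B_p,B'_p)$ in $F^\perp$. Let $L_1$ have degrees $(1,0)$ on the first three chains
and $(1,1)$ on the others. With $\Delta_p=B_p+2B'_p$, adjoin
\begin{equation}
 L_2=L_1+\tfrac13(\Delta_4+\Delta_5+\Delta_6-\Delta_1-\Delta_2-\Delta_3)\,.
\end{equation}
This class has the same properties as $L_1$, with the two triples exchanged. The lattice
is even, of rank $14$ and discriminant $3^6$. Its discriminant group has at most six
generators, so it embeds primitively into the $K3$ lattice~\cite[Corollary 1.12.3]{Nik2}.

The class $L_1$ maps $Z$ into a $\PP^2$-bundle and contracts $B'_1,B'_2,B'_3$ to nodes.
Let $W_1$ be the blow-up of these nodes and then of the lines $B_1,B_2,B_3$, and define
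$W_2$ symmetrically. Each reducible fiber consists of three surfaces $\mathbb F_1$, which
$H_i=-K_{W_i}$ embeds as cubic scrolls. Both normal bundles equal
$C=3L_1+2F-\Delta_1-\Delta_2-\Delta_3$, with $C^2=18$. Condition (W2) follows as for
$N=8$, and (W3) follows from~\eqref{hodge} with $d\ge3$. Since $\chi(W_i)=6+6\cdot2=18$,
we obtain a threefold $X_9$ with nine-sections, $h^{1,1}=3$ and $\chi=-48$.

\subsection{The comparison for all genera and degrees}
Let $4\le N\le8$. We show that $\Lambda=\langle e,f\rangle$ is primitive and that
$\Phi^X$ satisfies (P1)--(P3). Property (P1) follows from~\eqref{const},~\eqref{chiX} and
the Euler characteristics found above. The polar coefficients are deformation invariant,
so for $N=6$ we may compute them before the second smoothing.

\paragraph{Positivity and primitivity.}
A coefficient $c^X_\gamma(\nu)$ with $-1<\nu<0$ can only be negative if the base lies
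inside the divisor~\eqref{nl}. It therefore suffices to find one fiber on which every
algebraic class with
\begin{equation}\label{short}
 0\le-\delta_\perp^2<2-2/N
\end{equation}
belongs to $\Lambda$. This gives (P2), and the case $\delta_\perp=0$ gives primitivity.

Fix a very general point of $\PP^1$. Over it lie del Pezzo surfaces $S_i\subset W_i$ with
a common anticanonical curve $E\subset Z$. The fibers of $X_t$ over this point form a
type II degeneration of $K3$ surfaces. The monodromy around $t=0$ is unipotent and has
finite order on algebraic classes, so it fixes them. For very general $t$, every algebraic
class $\delta$ therefore extends to the total space. It gives a pair of divisors on the
blown-up surfaces $S_i$ whose restrictions to $E$ are linearly equivalent.

Since $C_i$ is very general, this equivalence persists when $C_i$ moves. By (W3) and the
uniform position theorem, the monodromy of the $N$ points $C_i\cap E$ is the full
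symmetric group. If two exceptional curves had different coefficients, a transposition
would show that the difference of two general points of $E$ is torsion. So the
coefficients are equal, and we remove them by adding a multiple of $f$.

We are left with $\delta=(\delta_1,\delta_2)$, where $\delta_i\in\Pic S_i$ and
$\delta_1|_E\sim\delta_2|_E$. Let $k$ be the common degree. Adding a multiple of $H$ and
changing the sign, we may assume $0\le k\le N/2$. Then
\begin{equation}
 -\delta_\perp^2=\frac{2k^2}{N}-\delta_1^2-\delta_2^2\,.
\end{equation}
For $k=0$ this is at least two unless $\delta=0$. For $k>0$ the Hodge index theorem and
$\delta_i^2\equiv k$ mod $2$ give $\delta_i^2\le k-2$. Then~\eqref{short} requires
$\delta_1^2=\delta_2^2=k-2$ and $k(N-k)>N+1$. This is impossible for $N=4,5$. For $N=8$
only even $k$ occur. Three cases remain.
\begin{itemize}
\item \emph{$k=3$ with $N=6,7$, or $k=4$ with $N=8$.} Here $\delta_i$ is $L_i$ or
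$H_i-L_i$ for $N=6$, it is $L_i$ for $N=7$, and it is $h_i$ for $N=8$. One of $L_1-L_2$,
$C-L_1-L_2$ and $h_1-h_2$ would be trivial on a very general fiber of $Z$. But none of
them is an integral combination of fiber components.
\item \emph{$k=2$ with $N=6$.} Here $\delta_1|_E=L_1-x$, with $x\in D_1\cap E$. Moving
$D_1$ in its pencil destroys the equivalence.
\item \emph{$k=2$ with $N=7,8$.} Each $S_i$ has two conic classes. They have different
restrictions to $E$ and are exchanged by monodromy over $\PP^1$. A loop that exchanges the
classes on $S_1$ must then exchange those on $S_2$. Adding the two equivalences gives
$L_1\sim L_2$ or $h_1\sim h_2$ on $E$, which was excluded above.
\end{itemize}

\paragraph{Two curve counts.}
The coefficients in (P3) are genus zero invariants of primitive fiber classes. We compute
them on $X_0$ with the degeneration formula~\cite{Li}. A limit of curves of class $\beta$
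has intersection number $f\cdot\beta$ with $Z$ on each side, and the points of contact
match. The only curves in fibers that have $H$-degree zero are the exceptional curves
over the $C_i$ and, for $N=6$, the contracted lines. The latter meet neither $Z$ nor the
exceptional curves, so they play no role.

For $(e\cdot\beta,f\cdot\beta)=(-1,1)$ we have $H\cdot\beta=0$. The limit consists of one
exceptional curve on each side, and the two meet at a point of $C_1\cap C_2$. This
intersection is transversal, so each point contributes one rigid curve. Hence
\begin{equation}
 n^0_{(-1,1)}=C_1\cdot C_2=2N\,.
\end{equation}

For $N=8$ and the class $(-1,2)$ we have $H\cdot\beta=1$. One side, say $Y_2$, contains
only exceptional curves. The other contains a curve of $H$-degree one. This curve lies in
a reducible fiber, since $H$ is even on the other fibers. As $C_1\cap C_2$ avoids the
reducible fibers, no exceptional curve can occur in $Y_1$. The curve in $Y_1$ is thus
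irreducible and meets $Z$ twice. Since $-K_{W_1}=H_1-\mathcal E_4$, it is a line in
$\mathcal E_4\cong\PP^2$.

This line must meet the conic $B_4$ in points of $C_2$, and $C_2\cdot B_4=2$. Two simple
contacts contribute $\frac12\cdot2^2=2$. Each of the two tangent lines is glued, with
multiplicity two, to a double cover of an exceptional curve. Such a cover has invariant
$-\frac14$~\cite{GPS}. The total is $2+2\cdot2\cdot(-\frac14)=1$. Adding the contribution
with the sides exchanged gives $n^0_{(-1,2)}=2$.

\medskip
This proves (P3). By section~\ref{sec:rigid} we conclude that
\begin{equation}
 \Phi^{X_N}=\Phi\,,\qquad N=4,\dots,8\,.
\end{equation}
Both sets of Gopakumar-Vafa invariants are obtained from this form by~\eqref{gv}. This
completes the proof of (b) and (c).

As a check that was not used in the proof, consider $N=7$ and the class $(1,0)$. Expanding
\eqref{tw} one order further, the three fixed points give $n^0_{(1,0)}=48+12+10=70$. On
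$X_0$ this class counts the lines in the fibers of $W_i$ that meet $C_i$. These lines cut
out on $Z$ the bisection $D_i$ and the section of class $L_i-D_i+4F$. Their number is
$\sum_iC\cdot(L_i+4F)=70$, as it should be.

\section{Conclusions}
Together with the known cases $N=2,3$, our results give a heterotic vacuum on
$(K3\times T^2)/\Z_N$ and a matching Calabi-Yau threefold with $h^{1,1}=3$ for every order
of a symplectic automorphism of $K3$. For $N\ge4$ we have shown that the massless spectra
agree, and that the Gopakumar-Vafa invariants visible at one loop agree for all genera and
degrees. The threefolds $X_6,\dots,X_9$ also show that smooth, simply connected genus one
fibered Calabi-Yau threefolds exist well beyond five-sections.

We have constructed one pair for each order and have not attempted a classification. Nor
have we tested curves that cover the base of the $K3$ fibration, which correspond to
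non-perturbative heterotic effects. Finally, no symplectic automorphism has order nine.
It is natural to ask whether $X_9$ is dual to a quotient by a symmetry of the $K3$ sigma
model that is not geometric.

\appendix
\section{Modular forms of weight four}\label{app:mod}
We use $q=e^{2\pi i\tau}$, and we normalize the Jacobi theta function such that
$\vartheta_1(\tau,\theta)^2/\eta^6=4\sin^2\pi\theta+O(q)$. Here we construct the form $G$
of section~\ref{sec:rigid}. Its component $\gamma=(r,m)$ contains the powers $q^{j/N}$
with $j\equiv-rm$ mod $N$.

\paragraph{The Eisenstein series.}
The Eisenstein series of weight four with constant term $\delta_{\gamma,0}$ has the
coefficients~\cite{BK}
\begin{equation}\label{eis}
 \frac{(2\pi)^4j^3}{6N^4}\sum_{c\ge1}\frac1{c^5}\sum_{d\in\Z_c^\times}\ \sum_{x,y\in\Z_c}
 \exp\Big[\frac{2\pi id}{c}\Big(Nxy+mx+ry+\frac{rm+j}{N}\Big)\Big]\,.
\end{equation}
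The sum over $x,y$ vanishes unless $\gcd(N,c)$ divides $r$ and $m$. In that case it has
absolute value $c\gcd(N,c)\le c^2$. The terms with $c\ge2$ therefore add up to at most
$\zeta(2)/\zeta(3)-1<1$ in absolute value. So all coefficients are positive, and for
$N=4,6$ we take $G$ to be this series.

If $\gcd(r,m,N)=1$, only $c$ coprime to $N$ contribute, and the inner sums give $c$ times
a Ramanujan sum. We rescale the series so that the coefficients with $j=1$ are one. Its
coefficients are then
\begin{equation}
 j^3\sum_{d\mid j,\ \gcd(d,N)=1}d^{-3}\,.
\end{equation}
For $N=5,7,8$ and $0<j<N$, the only other case is $N=8$ with $\gamma=(\pm2,\pm2)$ and
$j=4$. There the Euler factor at two is $1\pm\frac18$, so the coefficient is at least $56$.

\paragraph{The cusp form.}
For $N=5,7,8$ there is a unique normalized cusp form $\psi=\sum a_jq^j$ of weight four for
$\Gamma_0(N)$. Its coefficients $a_1,\dots,a_{N-1}$ are respectively
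\begin{equation}
 (1,-4,2,8)\,,\qquad(1,-1,-2,-7,16,2)\,,\qquad(1,0,-4,0,-2,0,24)\,.
\end{equation}
Put $\psi^{r,s}=\psi|_4A$ if $(r,s)\equiv(0,1)A$ for some $A\in SL(2,\Z)$, and
$\psi^{r,s}=0$ otherwise. Then
\begin{equation}
 \Psi_{(r,m)}=\pm N\sum_se^{2\pi ims/N}\psi^{r,s}
\end{equation}
is a cusp form for the dual Weil representation. Since $\psi$ is an eigenform of the
Fricke involution, $\psi^{1,0}(\tau)=\pm N^{-2}\psi(\tau/N)$. With the same choice of
sign, the coefficient of $q^{j/N}$ in $\Psi_{(r,m)}$ is $a_j$ when $r$ is coprime to $N$.

Let $G$ be the rescaled Eisenstein series minus $\Psi$. For $N=5,7$ its coefficients are
$\sum_{d\mid j}d^3-a_j$. They vanish for $j=1$ and are positive for $2\le j<N$.

For $N=8$ we have $\psi=\eta(2\tau)^4\eta(4\tau)^4$. The $\psi^{4,s}$ contain only integer
powers of $q$. Up to a phase, $\psi^{\pm2,s}$ with odd $s$ equals
\begin{equation}
 \tfrac14\,\eta(2\tau)^4\,\eta(\tau+\tfrac12)^4\,,
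\end{equation}
whose leading term is $\frac14q^{1/2}$ times a phase, followed by $q^{3/2}$. For even $r$
and $j<8$, the form $\Psi$ thus contributes only at $\gamma=(\pm2,\pm2)$, and there by at
most $8$. Hence $G_\gamma(1)=0$, $G_\gamma(2)=8$ and $G_\gamma(3)=28+4=32$. For
$4\le j\le7$ we get $G_\gamma(j)\ge48$.

\section{Complete higgsing of the gauge group}\label{app:higgs}
Consider an $\mathcal N=2$ gauge theory of rank $n$. For a pair of non-zero weights
$\pm\alpha$, let $m(\alpha)$ be the number of hypermultiplets with these weights, minus
two if $\alpha$ is a root. Suppose that the weight space has a complete flag
$0=U_0\subset U_1\subset\dots\subset U_n$ with
\begin{equation}\label{flag}
 m_k:=\sum_{\pm\alpha\in U_k\setminus U_{k-1}}m(\alpha)\ge2\,,\qquad k=1,\dots,n\,.
\end{equation}
We claim that the gauge group can then be broken to a finite group.

Take first $n=1$. For $U(1)$ there are two charged hypermultiplets, say with charges
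$q_1,q_2>0$. Expectation values with $q_1|Q_1|^2=q_2|\tilde Q_2|^2$, and all other fields
zero, give the required flat direction.

For the algebra $su(2)$ let the chiral fields span a space $\mathcal V$ of dimension $2r$,
with a zero weight space of dimension $2r_0$. Then~\eqref{flag} says $r-r_0\ge4$. By the
Hilbert-Mumford criterion, the points that are not stable form the set
$SL(2,\mathbb C)\cdot\mathcal V_{\ge0}$, where $\mathcal V_{\ge0}$ is the sum of the
non-negative weight spaces. This set is irreducible, of dimension at most
$r+r_0+1\le2r-3$. The F-term of the lowering operator does not vanish identically on it.
On the other hand, every component of the solution set of the three F-term equations has
dimension at least $2r-3$. So there is a stable solution. It has finite stabilizer, and
its orbit contains a solution of the D-term equations.

For general $n$ let $T'$ be the subtorus on which $U_1$ vanishes. The centralizer of $T'$
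acts on the $T'$-neutral fields through a group of rank one, to which we apply the above.
The remaining moment maps are charged under $T'$ and vanish on these fields. We obtain a
vacuum whose unbroken group has maximal torus $T'$. Each massive multiplet combines a
vector multiplet and a hypermultiplet of the same weight. The low energy theory therefore
satisfies~\eqref{flag} for the flag $U_k/U_1$, and the claim follows by induction.

We apply this to each $E_8$ separately. For $\lambda_i=\eps_1-\eps_2$ we use
\begin{equation}
 U_1=\langle\eps_1-\eps_2\rangle\,,\quad U_2=U_1+\langle\eps_1+\eps_3\rangle\,,\quad
 U_k=\langle\eps_1,\dots,\eps_k\rangle\ \ (k=3,4)\,,
\end{equation}
and $U_k=\{x_k=\dots=x_8\}$ for $k\ge5$. For $\lambda_i=2\eps_1$ we use
\begin{equation}
 U_k=\langle\eps_1+\eps_2,\dots,\eps_1+\eps_{k+1}\rangle\ \ (k\le3)\,,\quad
 U_k=\langle\eps_1,\dots,\eps_k\rangle\ \ (k=4,5)\,,
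\end{equation}
and $U_k=\{x_k=\dots=x_8\}$ for $k\ge6$. Summing the entries of table~\ref{t:line} over
the roots in each step gives table~\ref{t:higgs}.

For example, take $N=7$ and $k=7$. The roots $\eps_1\pm\eps_6$ give $m(2,1)+m(2,6)=3$.
The root $\eps_2-\eps_6$ is unbroken and gives $-2$. Two spinor roots have
$\lambda_1\cdot\alpha=1$ and $\mu_1\cdot\alpha\equiv0$, and each gives $m(1,0)=1$. So
$m_7=3$.

\begin{table}[ht]\centering\small
\begin{tabular}{|c|c|cccccccc|c|}\hline
$N$&&$m_1$&$m_2$&$m_3$&$m_4$&$m_5$&$m_6$&$m_7$&$m_8$&sum\\\hline
4&$\mu_1,\mu_2$&5&2&2&4&4&4&4&6&31\\
5&$\mu_1,\mu_2$&2&2&2&6&2&4&4&6&28\\
6&$\mu_1$&4&2&2&2&2&2&4&4&22\\
6&$\mu_2$&4&2&2&2&2&4&6&6&28\\
7&$\mu_1,\mu_2$&2&2&2&3&2&4&3&6&24\\
8&$\mu_1$&3&2&2&2&2&2&4&4&21\\
8&$\mu_2$&3&2&2&2&2&2&2&6&21\\\hline
\end{tabular}
\caption{The numbers~\eqref{flag} for each $E_8$ factor.}\label{t:higgs}
\end{table}

All entries are at least two, so both factors can be completely higgsed. The $U(1)$ along
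$\lambda$ is already massive by the Green-Schwarz mechanism. This changes neither
$N_h-N_v$ nor the conclusion, since our vacua also satisfy its moment map equations.
Inserting the last column into~\eqref{nhnv} gives the values in table~\ref{t:bundle}.

\end{document}
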